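\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Resonances, Jordan blocks and continuous spectrum\\ of an area-preserving intermittent map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the generalized spectrum of the Frobenius--Perron operator of the invertible area-preserving intermittent map of Miyaguchi and Aizawa, for densities analytic in the expanding coordinate and observables analytic in the contracting one. It consists of the eigenvalue $1$, a continuous spectrum $[0,1]$ of infinite multiplicity, and real resonances $-1<\lambda_1<\lambda_2<\cdots<0$, which tend to zero at an explicit exponential rate. The resonance $\lambda_s$ has multiplicity $s$, and for almost all parameters it is a single Jordan block of size $s$. For polynomials in both coordinates the spectral decomposition is exact at all times. The decomposition known before concerns the one-dimensional factor with piecewise constant densities, and contains only $1$, $\lambda_1$ and a continuous part of multiplicity one. We also obtain the amplitude of the power law decay of correlations for arbitrary H\"older functions on the square.
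\end{abstract}

\maketitle

\section{Introduction}

A reversible chaotic system relaxes to equilibrium at rates given by its Ruelle--Pollicott resonances, the generalized eigenvalues of its Frobenius--Perron (FP) operator \cite{ruelle,pollicott}. The standard example in which all of them are known is the baker transformation. Its resonances are $2^{-(s-1)}$, $s=1,2,\dots$, and the $s$-th one carries a Jordan block of size $s$ \cite{hs,at}. The blocks come from the interplay of the expanding and contracting directions, and they are absent in the one-dimensional factor. Other uniformly hyperbolic examples, such as linear pseudo-Anosov maps \cite{fgl}, have been solved since.

For systems with power law relaxation, spectral results of this kind have concerned 1-dimensional maps. Rugh \cite{rugh} showed that analytic intermittent maps have a continuous spectrum $[0,1]$ together with isolated eigenvalues, and Isola \cite{isola} and Prellberg \cite{prellberg} analyzed the Farey map. Artuso, Cvitanovi\'c and Tanner \cite{act} expressed the point spectrum of a piecewise linear model through dynamical zeta functions and studied the leading one. Tasaki and Gaspard \cite{tg} obtained an explicit spectral decomposition of such a model for piecewise constant densities.

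Miyaguchi and Aizawa \cite{ma} introduced an area-preserving map $\psi$ of the square with a line of marginal fixed points, as an intermittent counterpart of the baker transformation. They decomposed the FP operator of its horizontal factor, again for piecewise constant densities, and found the eigenvalues $1$ and $\lambda_d\in(-1,0)$ and the continuum $[0,1]$. Their analysis does not reach observables that depend on the vertical coordinate. Later work gave sharp rates of mixing for intermittent baker transformations \cite{bm,chart} and for other invertible systems \cite{lt,bmt}, but not their resonances. We are not aware of an invertible area-preserving map with power law mixing whose resonances have all been found.

In this paper we find them for $\psi$. Theorem~\ref{th:main} gives the spectral decomposition in both coordinates, in which $\lambda_d$ is the first member of an infinite ordered sequence of real resonances with growing Jordan blocks. Theorem~\ref{th:tail} gives the leading term of the correlation of any two H\"older functions, which need not vanish on the marginal line.

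We follow Refs.~\cite{tg,ma} in defining the spectrum through the singularities of matrix elements of the resolvent. The use of the first return map is taken from Ref.~\cite{rugh} and from operator renewal theory \cite{sarig,gouezel}, and the triangular action on polynomials is familiar from the baker transformation \cite{hs,at}. The new steps are the continuation of the excursion terms in two dimensions, the location and ordering of all resonances, and the computation of their Jordan structure.

Section~\ref{sec:def} defines the map and the functional spaces. The spectral decomposition is derived in Sec.~\ref{sec:sp}, and the long time behaviors in Sec.~\ref{sec:long}. Section~\ref{sec:sum} contains a summary and remarks, and the appendix proves two analytic estimates.

\section{\label{sec:def}Piecewise linear area-preserving map}

\subsection{Definition of the map}

The parameters are $\beta>1$ and $0<b<\zeta(\beta)/[1+\zeta(\beta)]$. We put $\ell=1-b$, $c=b/\zeta(\beta)$ and $\gamma=c/\ell$, so that $(\beta,\gamma)$ ranges over $(1,\infty)\times(0,1)$. For $k\ge1$ let
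\begin{equation}
a_0=1,\qquad a_k=\gamma k^{-\beta},\qquad p_k=a_{k-1}-a_k,\qquad h_k(u)=a_k+p_ku .
\end{equation}
Then $\sum_{k\ge1}p_k=1$, $\sum_{k\ge0}a_k=1/\ell$ and $p_*\equiv\max_kp_k<1$.

With $\xi_k=\ell\sum_{l>k}a_l$, the square is divided, up to the line $x=0$, into the strips $D_k=[\xi_k,\xi_k+\ell a_k)\times[0,1)$, $k\ge0$. We denote the point $(\xi_k+\ell a_ku,\,y)$ of $D_k$ by $(k;u,y)$. The area element is $\ell a_k\,du\,dy$. The map is defined, for $k\ge1$, by
\begin{equation}\label{eq:map}
\psi(k;u,y)=\Big(k-1;\,u,\,\frac{a_k}{a_{k-1}}y\Big),\qquad
\psi(0;h_k(u),y)=\Big(k-1;\,u,\,\frac{h_k(y)}{a_{k-1}}\Big).
\end{equation}
This is the map of Ref.~\cite{ma}, whose slopes are $\eta_k^-=a_{k-1}/a_k$ and $\eta^+_k=a_{k-1}/p_k$.

The first return map to $D_0$ is $(h_k(u),y)\mapsto(u,h_k(y))$, with return time $k$. It is a Bernoulli shift with weights $p_k$, and hence $\psi$ is ergodic.

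\subsection{FP operator and functional spaces}

The FP operator is $\hat P\rho=\rho\circ\psi^{-1}$, and we study
\begin{equation}
C(t)=(A,\hat P^t\rho)=\iint (A\circ\psi^t)\,\rho\;dx\,dy,\qquad
G(z)=\sum_{t\ge0}\frac{C(t)}{z^{t+1}}=\Big(A,\frac1{z-\hat P}\rho\Big).
\end{equation}
Densities need not be positive or normalized. We write $A_k(u,y)$ and $\rho_k(u,y)$ for restrictions to $D_k$, and $\langle A\rangle=\iint A\,dx\,dy$. For a small $\delta>0$ we use the sectors
\[
\cS_K=\{\kappa\neq K:\ |\arg(\kappa-K)|<\pi/2+\delta\}.
\]
The functions $a(\kappa)=\gamma\kappa^{-\beta}$ and $p(\kappa)=a(\kappa-1)-a(\kappa)$ interpolate $a_k$ for $k\geq1$ and $p_k$ for $k\ge2$.

The space $X_O$ consists of the observables $A=\sum_jA^{(j)}(x)y^j$ with measurable coefficients such that $\sum_jR^j\sup|A^{(j)}|<\infty$ for some $R>1$. No regularity in $x$ is required. This space is invariant under $A\mapsto A\circ\psi$.

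Let $W_R$ be the Banach space of functions $\sum_if_i(y)u^i$ with $\sum_iR^i\|f_i\|_{L^1}<\infty$. The space $X_D$ consists of the densities for which there are $R>1$, $K$ and $\delta$ with the following two properties:
\begin{itemize}
\item every $\rho_k$ lies in $W_R$;
\item for $k>K$, the $\rho_k$ are the values of a bounded holomorphic function $\cS_K\to W_R$.
\end{itemize}
We may always decrease $R$ and $\delta$ and increase $K$.

We say that $A$ has \emph{degree} $d'$ if it is a polynomial of degree at most $d'$ in $y$. We say that $\rho$ has \emph{degree} $d$ if all $\rho_k$ are polynomials of degree at most $d$ in $u$ and every $K>0$ is admissible.

A function holomorphic near the closed bidisk $|x|,|y|\le1$ belongs to both spaces; the interpolation is obtained from $\xi(\kappa)=c\sum_{l\ge1}(\kappa+l)^{-\beta}$. Polynomials in $(x,y)$ have finite degree, and so do their restrictions to $D_0$. The observables and densities of Ref.~\cite{ma} have degree $0$, because $[\kappa/(\kappa+l)]^\beta$ is bounded on the sectors uniformly in $l$.

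\section{\label{sec:sp}Spectral analysis}

We first express $G(z)$ through the returns to $D_0$ and continue it to $\Omega=\mathbb C\setminus[0,1]$. We then locate its poles, determine their structure, and deform the contour of the inverse transform.

\subsection{Matrix elements of the resolvent operator}

A distribution of mass on $D_0$ will be described by a family $X(u)$ of linear functionals on functions $g(y)$. A density $\rho_0$ corresponds to $\langle X(u),g\rangle=\int\rho_0(u,y)g(y)dy$. By Eq.~(\ref{eq:map}), the mass that first reaches $D_0$ at time $n\ge0$, and the effect of a complete excursion of length $k$, are
\begin{equation}\label{eq:UM}
\langle U_n(u),g\rangle=a_n\int_0^1\rho_n(u,y)g(a_ny)\,dy,\qquad
\langle M_kX(u),g\rangle=p_k\langle X(h_k(u)),g\circ h_k\rangle .
\end{equation}
After $n\geq1$ steps of an excursion of length $n+l$, the point $(0;h_{n+l}(u),y)$ is at $(l;u,h_{n+l}(y)/a_l)$. Hence observing $A$ at a time $n$ after the last visit to $D_0$ gives
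\begin{equation}\label{eq:V}
V_0X=\ell\int_0^1\langle X(u),A_0(u,\cdot)\rangle du,\qquad
V_nX=\ell\sum_{l\ge1}\int_0^1\langle M_{n+l}X(u),A_l(u,\cdot/a_l)\rangle du .
\end{equation}
The orbits that avoid $D_0$ at all times $0,\dots,t$ contribute
\begin{equation}\label{eq:N}
N_t=\ell\sum_{l\ge1}a_{t+l}\iint\rho_{t+l}(u,y)\,A_l\Big(u,\frac{a_{t+l}}{a_l}y\Big)du\,dy .
\end{equation}
Sorting the other orbits by their first and last visits, we have
\begin{equation}\label{eq:renewal}
C(t)=N_t+\sum_{n+m+n'=t}V_{n'}T_mU_n,\qquad T_m=\sum_{k_1+\dots+k_r=m}M_{k_r}\cdots M_{k_1},\quad T_0=1 .
\end{equation}
Put $U(z)=\sum U_nz^{-n}$, $V(z)=\sum V_nz^{-n}$ and $N(z)=\sum N_tz^{-t-1}$. For large $|z|$, Eq.~(\ref{eq:renewal}) becomes
\begin{equation}\label{eq:G}
G(z)=N(z)+V(z)\,\bZ(z)^{-1}U(z),\qquad \bZ(z)=z-\sum_{k\ge1}z^{1-k}M_k .
\end{equation}

In this section we represent $X$ by its moments $\langle X(u),y^j\rangle=\sum_iX_{ij}u^i$, in the Banach space with norm
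\[
\|X\|=\sup_jR^{-j}\sum_iR^i|X_{ij}| .
\]
Writing $(a,p)$ for $(a_k,p_k)$, we find that $M_k$ takes the index $(i,j)$ to $(i',j')$ with the matrix element
\begin{equation}\label{eq:elements}
\binom{i}{i'}\binom{j'}{j}\,a^{\,i-i'+j'-j}\,p^{\,i'+j+1}\qquad(i'\le i,\ j'\ge j),
\end{equation}
and that all other elements vanish. Thus $\bZ(z)$ is triangular: it can only lower $i$ and raise $j$. Its diagonal element at $(i,j)$ is $Z_{i+j+1}(z)$, where
\begin{equation}\label{eq:Zs}
Z_s(z)=z-\sum_{k\ge1}p_k^s\,z^{1-k}.
\end{equation}
The function $Z_1$ is the $Z$ of Ref.~\cite{ma}, and the $Z_s(z)/z$ correspond to the inverse zeta functions of Ref.~\cite{act}.

Every matrix element of $\bZ^{-1}$ is itself a function $G$. To see this, let $q_0,\dots,q_{n-1}$ be the polynomials of degree less than $n$ with $\int_0^1q_m(u)u^{m'}du=\delta_{mm'}$ for $m'<n$. For indices less than $n$, triangularity gives
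\begin{equation}\label{eq:test}
\rho=u^iq_j(y)\,1_{D_0},\quad A=\ell^{-1}q_{i'}(u)y^{j'}\,1_{D_0}\quad\Longrightarrow\quad G(z)=\big(\bZ(z)^{-1}\big)_{i'j',\,ij}.
\end{equation}

\subsection{\label{sec:an}Analytic properties of individual functions}

All the continuations rest on the following form of Lindel\"of's theorem \cite{fgs}, which is proved in the appendix.

\begin{lemma}\label{lem:L}
Let $f$ be holomorphic on $\cS_K$ with values in a Banach space, and let $\|f(\kappa)\|\le C_f(1+|\kappa|)^{-q}$ with $q>0$. For an integer $n_0>K$ put $F(z)=\sum_{n\ge n_0}f(n)z^{n_0-1-n}$.

(i) $F$ extends holomorphically to $\Omega$, and across $(0,1)$ from either side.

(ii) As $z\to1$ in $\Omega$, $F(z)=O(|z-1|^{\nu-1})$ for some $\nu>0$. If $q>1$, then $F(z)=F(1)+O(|z-1|^\nu)$.

(iii) As $z\to0$ in $\Omega$, $F(z)=O(|z|^{-\nu})$ for every $\nu>\max(0,K-n_0+1)$.

The local bounds in (i), and those at $z=1$ for $q>1$, are proportional to $C_f$.
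\end{lemma}

Let $M$ be the operator (\ref{eq:elements}) with complex $a$ and $p$ such that $|a|+|p|R\le\theta R$, where $\theta<1$. The binomial theorem gives
\begin{equation}\label{eq:rows}
\sum_iR^i|(MX)_{ij}|\le|p|\,(|a|+|p|R)^j\,\|X\| ,
\end{equation}
with an extra factor $\theta^{n}$ if $X$ is supported in $i>n$. Let $Q_E$ be the coordinate projection on a set $E$ of indices. Then
\begin{equation}\label{eq:small}
\|M\|\le|p|,\qquad\|MQ_{i>n}\|\le|p|\theta^n,\qquad\|Q_{j>n}M\|\le|p|\theta^n .
\end{equation}
Since $a_k+p_kR\le1+p_*(R-1)<R$, one value of $\theta$ serves for all $M_k$. For large $K$ it also serves for the operators $M(\kappa)$, $\kappa\in\cS_K$, built from $a(\kappa)$ and $p(\kappa)$. By Eq.~(\ref{eq:small}), $M(\kappa)$ is a uniform limit of finite holomorphic matrices, and $\|M(\kappa)\|=O(|\kappa|^{-\beta-1})$.

The $j$-th moment of $U_n$ is $a_n^{j+1}\int\rho_n(u,y)y^jdy$. Therefore $U_n$ has a holomorphic interpolation of size $O(|\kappa|^{-\beta})$.

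For $V_n$ and $N_t$ we need estimates uniform in $l$. For $\kappa\in\cS_K$ and $l\ge1$ we have
\[
|\kappa+l|\ge(K+l)\cos\delta,\qquad|\kappa+l|\ge{\rm const}\,(|\kappa|+l),\qquad|p(\kappa+l)|\le{\rm const}\,\frac{|a(\kappa+l)|}{|\kappa+l|}.
\]
We choose $\delta$ so that $(\cos\delta)^{-\beta}<R$, and then $K$ so large that
\begin{equation}\label{eq:ratio}
|a(\kappa+l)|+R\,|p(\kappa+l)|\le R\,a_l\qquad(\kappa\in\cS_K,\ l\ge1).
\end{equation}
The same inequality holds for the actual $a_{n+l}$ and $p_{n+l}$, $n\ge1$.

Now expand $A_l$ in powers of $y$ and replace the time by $\kappa$. By Eqs.~(\ref{eq:rows}) and (\ref{eq:ratio}), the $l$-th term of Eq.~(\ref{eq:V}) is at most ${\rm const}\,|p(\kappa+l)|\,\|X\|$, and that of Eq.~(\ref{eq:N}) is at most ${\rm const}\,|a(\kappa+l)|$. Summing over $l$, we obtain holomorphic interpolations of $V_n$ and $N_t$ of sizes $O(|\kappa|^{-\beta})$ and $O(|\kappa|^{1-\beta})$.

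Lemma~\ref{lem:L} thus applies to all four series, after finitely many terms are separated. The functions $\bZ$, $U$, $V$ and $N$ are holomorphic in $\Omega$ and continue across $(0,1)$. The first three are H\"older continuous at $z=1$, and $N(z)=O(|z-1|^{\nu-1})$. The triangular form of $\bZ$ persists under continuation.

\begin{lemma}\label{lem:inv}
Let $z$ be a point of $\Omega$, a boundary point $\lambda\pm i0$ with $0<\lambda<1$, or $1$. If $Z_{i+j+1}(z)\ne0$ for all $(i,j)\in E$, then $Q_E\bZ(z)Q_E$ is invertible on the range of $Q_E$.
\end{lemma}

\emph{Proof.} Divide $E$ into its parts in $\{i>n,j\le n\}$, $\{i>n,j>n\}$, $\{i\le n,j\le n\}$ and $\{i\le n,j>n\}$. In this order the operator is block triangular. The third diagonal block is a finite triangular matrix with nonzero diagonal. The other three equal $z+O(\theta^n)$ by Eq.~(\ref{eq:small}) and Lemma~\ref{lem:L}, so they are invertible for large $n$. $\square$

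Since the lemma holds for every $E$, the inverse is triangular in the same sense as $\bZ$. Each of its elements is the usual finite sum over ordered chains of indices.

\subsection{\label{sec:loc}Location of the resonances}

Define a probability measure $\mu_0$ and a positive measure $\mu_1$ on $(0,1)$ by
\[
d\mu_0=\frac{(-\log\lambda)^{\beta-1}}{\Gamma(\beta)}d\lambda,\qquad d\mu_1=\gamma(1-\lambda)\,d\mu_0 .
\]
Then $\int\lambda^{\tau-1}d\mu_1=p(1+\tau)$ for $\tau>0$. Let $\mu_s$ be the $s$-fold multiplicative convolution of $\mu_1$. Its density at $\lambda=e^{-\omega}$ is
\begin{equation}
\varrho_s(\lambda)=f^{*s}(\omega),\qquad f(\omega)=\gamma\,\omega^{\beta-1}(1-e^{-\omega})/\Gamma(\beta)\quad(\omega>0).
\end{equation}
This density is positive and continuous, and it increases to infinity as $\lambda\downarrow0$. As $p_k^s=\int\lambda^{k-2}d\mu_s$ for $k\ge2$, Eq.~(\ref{eq:Zs}) becomes
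\begin{equation}\label{eq:herglotz}
Z_s(z)=z-p_1^s-\int_0^1\frac{d\mu_s(\lambda)}{z-\lambda}.
\end{equation}

It follows that ${\rm Im}\,Z_s(z)$ has the sign of ${\rm Im}\,z$, and that ${\rm Im}\,Z_s(\lambda\pm i0)=\pm\pi\varrho_s(\lambda)\ne0$. Moreover $Z_s'>0$ on the real part of $\Omega$. There is no zero in $(1,\infty)$, because $Z_s(1)=1-\sum p_k^s\ge0$. On the negative axis $Z_s$ increases from $-\infty$ to $+\infty$, since $\int d\mu_s/\lambda=\infty$. Hence $Z_s$ has exactly one zero $\lambda_s=-\chi_s$ in $\Omega$, and it is simple. It is determined by
\begin{equation}\label{eq:root}
H_s(\chi_s)=\chi_s+p_1^s,\qquad H_s(\chi)\equiv\int_0^1\frac{d\mu_s(\lambda)}{\chi+\lambda}.
\end{equation}
Note that $H_s(\chi)<\chi+p_1^s$ if and only if $\chi>\chi_s$.

\emph{Ordering.} We first show that $\chi_2<\chi_1$. Put $\chi=\chi_1$ and $\tilde H_s=\gamma^{-s}H_s(\chi)$. Equation (\ref{eq:root}) with $p_1=1-\gamma$ gives $\gamma=(1+\chi)/(1+\tilde H_1)$, and therefore
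\[
\chi+p_1^2-H_2(\chi)=\frac{\gamma^2}{1+\chi}\Big[\chi+\tilde H_1^2-(1+\chi)\tilde H_2\Big].
\]
The bracket is the integral, with respect to $d\mu_0(\lambda)d\mu_0(\lambda')$, of the left side of the identity
\begin{equation}
\chi+(1-\lambda)(1-\lambda')\Big[\frac1{(\chi+\lambda)(\chi+\lambda')}-\frac{1+\chi}{\chi+\lambda\lambda'}\Big]
=\frac{\chi(1+\chi)(\chi+\lambda+\lambda'-1)^2}{(\chi+\lambda)(\chi+\lambda')(\chi+\lambda\lambda')} .
\end{equation}
So the bracket is positive, and $\chi_2<\chi_1$.

Next let $s\ge2$. Both $e^{-\omega}f(\omega)$ and $1/(\chi+e^{-\omega})$ are log-concave in $\omega$. By Pr\'ekopa's theorem \cite{prekopa} that marginals of log-concave functions are log-concave, so is
\[
\Phi(\omega)=\int\frac{d\mu_{s-1}(\lambda)}{\chi+\lambda e^{-\omega}} .
\]
Consequently $\Phi(0)\Phi(\omega+\omega')\le\Phi(\omega)\Phi(\omega')$ for $\omega,\omega'\ge0$. Integrating $e^{-\omega}$ and $e^{-\omega'}$ against $\mu_1$, we get $H_{s-1}H_{s+1}\le H_s^2$. If $\chi_s<\chi_{s-1}$, then at $\chi=\chi_s$
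\[
H_{s+1}\le\frac{H_s^2}{H_{s-1}}<\frac{(\chi+p_1^s)^2}{\chi+p_1^{s-1}}\le\chi+p_1^{s+1},
\]
where the last step is the Cauchy--Schwarz inequality. Thus $\chi_{s+1}<\chi_s$, and by induction the sequence is strictly decreasing.

\emph{Rate.} Define
\begin{equation}\label{eq:Lambda}
\Lambda=\inf_{0<\tau\le1}\min\Big\{p(1+\tau)^{1/(1+\tau)},\ \big[p(1+\tau)/p_1\big]^{1/\tau}\Big\}.
\end{equation}
Since $p(1+\tau)\to\infty$ as $\tau\to0$, we have $0<\Lambda\le\sqrt{p_2}<1$. The inequality $\chi+\lambda\ge\chi^\tau\lambda^{1-\tau}$ and Eq.~(\ref{eq:root}) give $\chi_s+p_1^s\le\chi_s^{-\tau}p(1+\tau)^s$. Keeping either term on the left, we obtain $\chi_s\le\Lambda^s$.

For the converse we use Cram\'er's change of measure. Let $e^{-\alpha}<\Lambda$, and let $\tau\in(0,1]$ minimize $e^{\alpha\tau}p(1+\tau)$. By Eq.~(\ref{eq:Lambda}) the minimum $m$ exceeds both $e^{-\alpha}$ and $p_1$. Let $Y$ be a sum of $s$ independent variables with density $e^{-\tau\omega}f(\omega)/p(1+\tau)$. Their mean equals $\alpha$ if $\tau<1$, and is at least $\alpha$ if $\tau=1$. In both cases Chebyshev's inequality yields
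\[
H_s(e^{-\alpha s})=m^s\,\mathbb E\Big[\frac{e^{\tau(Y-\alpha s)}}{1+e^{Y-\alpha s}}\Big]\ge\tfrac14\,m^se^{-{\rm const}\sqrt s}.
\]
For large $s$ this exceeds $e^{-\alpha s}+p_1^s$, so that $\chi_s>e^{-\alpha s}$. We have shown that
\begin{equation}\label{eq:order}
-1<\lambda_1<\lambda_2<\cdots<0,\qquad|\lambda_s|\le\Lambda^s,\qquad\lim_{s\to\infty}|\lambda_s|^{1/s}=\Lambda .
\end{equation}

\subsection{\label{sec:jordan}Jordan blocks}

By Lemma~\ref{lem:inv}, $G$ is holomorphic in $\Omega\setminus\{\lambda_1,\lambda_2,\dots\}$ and continues across $(0,1)$ from both sides. Fix $s$, let $Q$ be the projection on the $s$ indices with $i+j+1=s$, and put $Q'=1-Q$. The resonances are distinct, so $B=Q'(Q'\bZ Q')^{-1}Q'$ is holomorphic near $\lambda_s$. The Schur complement formula gives
\begin{equation}\label{eq:schur}
G=N+VBU+\mathbf v\,S^{-1}\mathbf u,\qquad S=Q\bZ Q-Q\bZ B\bZ Q,
\end{equation}
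where $\mathbf v=V(Q-B\bZ Q)$ and $\mathbf u=(Q-Q\bZ B)U$. The matrix $S$ is triangular of size $s$. No chain leaves an index and returns to it, so all its diagonal elements equal $Z_s$.

We put the residue in matrix form by a standard construction. Let $\mathcal E_s$ be the space of germs of holomorphic $\mathbb C^s$-valued functions at $\lambda_s$, modulo the range of $S$. Its dimension is the order of the zero of $\det S=Z_s^s$, which is $s$. Multiplication by $z$ induces on $\mathcal E_s$ a matrix $J_s$ whose only eigenvalue is $\lambda_s$. The residue of $z^t\mathbf vS^{-1}\mathbf u$ depends only on the class of $z^t\mathbf u$. Therefore
\begin{equation}\label{eq:res}
\mathop{\rm Res}_{z=\lambda_s}z^tG(z)=(A,F_s)\,J_s^t\,(\tilde F_s,\rho).
\end{equation}
Here the column vector $(\tilde F_s,\rho)$ is the class of $\mathbf u$, and the row vector $(A,F_s)$ is the functional ${\rm Res}\,\mathbf vS^{-1}(\cdot)$.

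The size $s$ cannot be reduced. For the pairs (\ref{eq:test}) with $n=s$, the vectors $\mathbf u$ and $\mathbf v$ can be any constant coordinate vectors. The classes of $z^t\mathbf u$ then span $\mathcal E_s$. A class $\mathbf w$ annihilated by all $(A,F_s)J_s^t$ has $S^{-1}\mathbf w$ holomorphic, and so it is zero. In this sense $\lambda_s$ has multiplicity exactly $s$.

Let now $s\ge2$, and let $m_{n,r}(z)$ be the continuation of $\sum_kz^{1-k}a_k^np_k^r$. Three chains lead from $(i,j)$ to the neighboring index $(i-1,j+1)$: the direct one, one through $(i-1,j)$, and one through $(i,j+1)$. By Eq.~(\ref{eq:elements}), the corresponding element of $S$ is $-i(j+1)\Delta_s$, with
\begin{equation}\label{eq:Delta}
\Delta_s(z)=m_{2,s-1}+\frac{m_{1,s-1}^2}{Z_{s-1}}+\frac{m_{1,s}^2}{Z_{s+1}} .
\end{equation}
Write $S=Z_s-L$ with $L$ nilpotent, so that $S^{-1}=\sum_{n<s}L^n/Z_s^{n+1}$. The only element of $L^{s-1}$ that can be nonzero is $[(s-1)!]^2\Delta_s^{s-1}$. Hence $S^{-1}$ has a pole of order $s$, and $J_s$ is a single Jordan block, if and only if $\Delta_s(\lambda_s)\ne0$.

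We show that this holds for almost all parameters. For $z<0$, $m_{n,r}$ is the sum of its terms $k=1,2$ and the integral (\ref{eq:lindelof}) along ${\rm Re}\,\kappa=5/2$. It is therefore real analytic in $(z,\beta,\gamma)$. By the implicit function theorem and Eq.~(\ref{eq:order}), $\Delta_s(\lambda_s)$ is real analytic on $(1,\infty)\times(0,1)$.

Take $\gamma=1/2$ and let $\beta\to\infty$. Then $a(\kappa)$ and $p(\kappa)$ tend to zero uniformly on the line of integration, while $a_2\to0$ and $p_2\to1/2$. Locally uniformly in $z<0$, we get
\[
m_{n,r}\to2^{-n-r}\quad(n\ge1),\qquad Z_r\to z-2^{-r}(1+1/z).
\]
So $\lambda_s$ tends to the negative root $z_s$ of $z=2^{-s}(1+1/z)$. At this point $Z_{s-1}\to-z_s$ and $Z_{s+1}\to z_s/2$, and thus
\[
\Delta_s(\lambda_s)\to2^{-s-1}\big(1-2^{-s}/z_s\big)>0 .
\]
The zeros of $\Delta_s(\lambda_s)$ therefore form a proper analytic subset of the parameter region.

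\subsection{Spectral decomposition}

It remains to examine the ends of the cut. Near $z=1$ we use Eq.~(\ref{eq:schur}) with $s=1$, which is allowed because $Z_r(1)>0$ for $r\ge2$. Here
\[
S=Z_1(z)=(z-1)\sum_{n\ge0}a_nz^{-n}.
\]
The last sum, as well as $B$, $U$ and $V$, is H\"older continuous at $1$, where the sum equals $1/\ell$. Hence $G(z)=g_0/(z-1)+O(|z-1|^{\nu-1})$. The constant $g_0$ is the Abel mean of $C(t)$, which is $\langle A\rangle\langle\rho\rangle$ by ergodicity. It follows that the jump
\begin{equation}
\sigma_\lambda(A,\rho)=\frac{G(\lambda-i0)-G(\lambda+i0)}{2\pi i}
\end{equation}
is real analytic on $(0,1)$ and integrable at $\lambda=1$.

For the pairs (\ref{eq:test}) with $j=j'=0$, the values of $\sigma_\lambda$ form an $n\times n$ triangular matrix with diagonal elements $\varrho_{i+1}(\lambda)/|Z_{i+1}(\lambda+i0)|^2>0$. As $n$ is arbitrary, the bilinear form $\sigma_\lambda$ has infinite rank.

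Near $z=0$ we assume that $\rho$ and $A$ have degrees $d$ and $d'$. Only the indices $i\le d$, $j\le d'$ then enter Eq.~(\ref{eq:G}), and the series in $i$ and $j$ are finite. In place of Eq.~(\ref{eq:ratio}) it suffices that $a(\kappa+l)/a_l$ and, for $V$, $p(\kappa+l)/a_l$ are bounded. The estimates of Sec.~\ref{sec:an} therefore hold with any $K>1$ for $M$, any $K>0$ for $U$ and $V$, and any $K>-1$ for $N$.

We apply Lemma~\ref{lem:L}(iii) with $n_0=2,1,1,0$, respectively. It shows that $N$ and all relevant elements of $\bZ$, $U$ and $V$ are $O(|z|^{-\nu})$ for every $\nu>0$. The appendix shows that $|Z_s(z)|\to\infty$ as $z\to0$. The inverse of a finite triangular matrix is a polynomial in its elements and the reciprocals of its diagonal elements, so $G(z)=O(|z|^{-\nu})$ for every $\nu>0$.

We now deform the contour in $C(t)=\oint_{|z|=2}z^tG(z)\,dz/(2\pi i)$ onto the circle $|z|=\varepsilon$, the two sides of $[\varepsilon,1]$, and small circles around $1$ and the resonances. The first circle contributes $O(\varepsilon^t)$. For finite degrees its contribution vanishes as $\varepsilon\to0$, for every $t\ge0$. We arrive at the main result.

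\begin{theorem}\label{th:main}
Let $A\in X_O$ and $\rho\in X_D$.

(a) $G(z)$ extends meromorphically to $\mathbb C\setminus[0,1]$. Its poles lie among the numbers $\lambda_s$ defined by Eq.~(\ref{eq:root}), which satisfy Eq.~(\ref{eq:order}). For every $\varepsilon\in(0,1)$ different from all $|\lambda_s|$,
\begin{equation}\label{eq:dec}
(A,\hat P^t\rho)=\langle A\rangle\langle\rho\rangle+\sum_{|\lambda_s|>\varepsilon}(A,F_s)J_s^t(\tilde F_s,\rho)+\int_\varepsilon^1\lambda^t\sigma_\lambda(A,\rho)\,d\lambda+O(\varepsilon^t).
\end{equation}

(b) If $\rho$ and $A$ have degrees $d$ and $d'$, in particular if they are polynomials in $(x,y)$, then for all $t\ge0$
\begin{equation}\label{eq:exact}
(A,\hat P^t\rho)=\langle A\rangle\langle\rho\rangle+\sum_{s=1}^{d+d'+1}(A,F_s)J_s^t(\tilde F_s,\rho)+\int_0^1\lambda^t\sigma_\lambda(A,\rho)\,d\lambda ,
\end{equation}
and the integral converges absolutely.

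(c) Every $\lambda_s$ occurs, with multiplicity exactly $s$. For every $\lambda\in(0,1)$ the form $\sigma_\lambda$ has infinite rank.

(d) For $s\ge2$, $J_s$ is a single Jordan block of size $s$ if and only if $\Delta_s(\lambda_s)\neq0$. Outside a countable union of proper analytic subsets of the parameter region, which has measure zero, this holds for all $s$ simultaneously.
\end{theorem}

Replacing $A$ by $A\circ\psi$ changes $G$ into $zG-C(0)$. Therefore
\begin{equation}
(A\circ\psi,F_s)=(A,F_s)J_s,\qquad\sigma_\lambda(A\circ\psi,\rho)=\lambda\,\sigma_\lambda(A,\rho),
\end{equation}
so the terms of the decomposition are generalized eigenstates in the sense of Refs.~\cite{tg,ma}.

The case $d=d'=0$ of Eq.~(\ref{eq:exact}) is the decomposition of Ref.~\cite{ma}, with $\lambda_1=\lambda_d$. If $A$ does not depend on $y$, only the indices $j=0$ enter. Then every $\lambda_s$ can still occur, but as a simple pole. The terms $t^n\lambda_s^t$ with $n\geq1$ are thus specific to the two-dimensional map.

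\section{\label{sec:long}Long time behaviors}

The leading term of $C(t)$ can be found without analyticity. In this section $A$ and $\rho$ are bounded and measurable, and we assume the following:
\begin{itemize}
\item $A$ is $\eta$-H\"older in $y$, uniformly in $x$;
\item $\rho_k$ is $\eta$-H\"older in $u$, uniformly in $k$ and $y$;
\item $A(x,y)\to A(0,y)$ and $\rho(x,y)\to\rho(0,y)$ uniformly as $x\to0$.
\end{itemize}
These conditions hold for all H\"older functions on the closed square. Subtracting constants, we may suppose that $\langle A\rangle=\langle\rho\rangle=0$. After decreasing $\eta$, the functions $A(x,\cdot)$ lie in a compact subset of $C^\eta[0,1]$, which ensures measurability in Eq.~(\ref{eq:V}).

We use Eq.~(\ref{eq:renewal}) on the Banach space of $\eta$-H\"older maps $X$ from $[0,1]$ to the dual of $C^\eta[0,1]$. There $\|M_k\|\le p_k$, and $\|U_n\|$ and $\|V_n\|$ are $O(n^{-\beta})$.

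Let $\mathcal M(w)=\sum w^kM_k$. We apply Gou\"ezel's renewal theorem \cite[Theorem 1.1]{gouezel}. Its hypotheses are that $\sum_{k>n}\|M_k\|=O(n^{-\beta})$, that $1$ is a simple isolated eigenvalue of $\mathcal M(1)$ with projection $\Pi$, that $1-\mathcal M(w)$ is invertible for $|w|\le1$, $w\ne1$, and that $\Pi\mathcal M'(1)\Pi=\mu\Pi$ with $\mu\neq0$. Its conclusion implies
\begin{equation}\label{eq:gouezel}
T_m=\frac\Pi\mu+\frac1{\mu^2}\sum_{k>m}\sum_{l>k}\Pi M_l\Pi+E_m,\qquad\|E_m\|=o(m^{1-\beta}).
\end{equation}

To check the hypotheses, note that a product of $r$ operators $M_k$ has the form $\bar p\,\langle X(h(u)),g\circ\tilde h\rangle$. Here $\bar p\le p_*^r$ is the product of the $p_k$, and $h$ and $\tilde h$ are affine maps of slope $\bar p$. The product differs by at most $4\bar p^{\,1+\eta}$ in norm from the rank one operator $\bar p\,\langle X(h(0)),1\rangle\,g(\tilde h(0))$. Summing over the products, we see that $\mathcal M(w)^r$ is within $4p_*^{r\eta}$ of a compact operator. The essential spectral radius of $\mathcal M(w)$ is thus less than $1$.

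Suppose that $\mathcal M(w)X=X$. The mass $m_X(u)=\langle X(u),1\rangle$ satisfies $m_X=\sum w^kp_k\,m_X\circ h_k$. The right side contracts the H\"older seminorm, so $m_X$ is constant. If $m_X=0$, the rank one operators annihilate $X$, and $r\to\infty$ gives $X=0$. Otherwise $\sum p_kw^k=1$, which forces $w=1$.

At $w=1$ the eigenspace is therefore spanned by the Lebesgue measure $X_*(u)=dy$. The functional $\int m_Xdu$ is invariant and equals $1$ on $X_*$. Hence the eigenvalue is simple, $\Pi X=(\int m_Xdu)X_*$, $\Pi M_l\Pi=p_l\Pi$ and $\mu=1/\ell$. Equation (\ref{eq:gouezel}) reads $T_m=r_m\Pi+E_m$, where $r_m=\ell+\ell^2\sum_{k>m}a_k$.

Next we show that the sum in Eq.~(\ref{eq:renewal}) is $o(t^{1-\beta})$. The convolution of an $o(t^{1-\beta})$ sequence with an $O(t^{-\beta})$ sequence is $o(t^{1-\beta})$, as one sees by splitting it at $t/2$. This disposes of $E_m$.

What remains is the convolution of $r_m$ with $\bar U_n=a_n\iint\rho_n\,du\,dy$ and $\bar V_n=V_nX_*$. By Eq.~(\ref{eq:V}) and the centering, $\sum\bar V_n=\langle A\rangle=0$ and $\sum\bar U_n=\langle\rho\rangle/\ell=0$. In particular $\bar W_t=\sum_{n\le t}\bar U_n=O(t^{1-\beta})$. The triple convolution equals that of $\bar V$, $\bar W$ and $r_m-r_{m-1}=O(m^{-\beta})$, where $r_{-1}=0$. It is therefore enough to observe that each term in
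\[
(\bar V*\bar W)_t=\sum_{n\le t/2}\bar V_n(\bar W_{t-n}-\bar W_t)+\bar W_t\sum_{n\le t/2}\bar V_n+\sum_{t/2<n\le t}\bar V_n\bar W_{t-n}
\]
is $o(t^{1-\beta})$. Indeed, the first and third terms are $O(t^{-\beta}\sum_{n\le t}n^{1-\beta})$, and the sum in the second tends to zero.

Thus $C(t)=N_t+o(t^{1-\beta})$. In Eq.~(\ref{eq:N}) we have $\ell a_{t+l}=c(t+l)^{-\beta}$ and $a_{t+l}/a_l=\tau^\beta$ with $\tau=l/(t+l)$. Dominated convergence turns $t^{\beta-1}N_t$ into an integral over $\tau$, and we obtain the following result.

\begin{theorem}\label{th:tail}
Under the assumptions of this section, put $\bar A(y)=A(0,y)-\langle A\rangle$ and $\bar\rho(y)=\rho(0,y)-\langle\rho\rangle$. Then
\begin{equation}\label{eq:tail}
\lim_{t\to\infty}t^{\beta-1}\big[(A,\hat P^t\rho)-\langle A\rangle\langle\rho\rangle\big]
=\frac b{\zeta(\beta)}\int_0^1d\tau\,(1-\tau)^{\beta-2}\int_0^1dy\,\bar A(\tau^\beta y)\,\bar\rho(y).
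\end{equation}
\end{theorem}

For functions of $x$ alone, the right side is $c\bar A\bar\rho/(\beta-1)$. This is the law of Ref.~\cite{ma} with its constant evaluated. In general the whole profile on the marginal line matters. For example, $y-1/2$ has zero average on every vertical line and is invisible in the horizontal factor, yet its autocorrelation has the positive amplitude $c\,\Gamma(\beta+1)\Gamma(\beta-1)/[12\,\Gamma(2\beta)]$.

For a real H\"older observable and $\rho=A$, we can decide when the amplitude vanishes if $\beta\le2$. The function $g_n(y)=\int_0^1\tau^n\bar A(\tau^\beta y)d\tau$ satisfies $\beta yg_n'+(n+1)g_n=\bar A$, and hence
\[
\int_0^1\bar Ag_n\,dy=\frac\beta2g_n(1)^2+\Big(n+1-\frac\beta2\Big)\int_0^1g_n^2\,dy .
\]
For $1<\beta<2$ all Taylor coefficients of $(1-\tau)^{\beta-2}$ are positive. So the autocorrelation is of exact order $t^{1-\beta}$ if and only if $A(0,y)$ is not identically equal to $\langle A\rangle$. For $\beta=2$ the amplitude is $c[\int_0^1\bar A(\tau^2)d\tau]^2$. The same average of the profile governs the limit laws that Chart \cite{chart} proved for intermittent baker transformations.

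\section{\label{sec:sum}Summary and remarks}

We have obtained the spectral decomposition of the FP operator of an invertible area-preserving map with power law mixing. Its discrete part has the same pattern as that of the baker transformation: the $s$-th resonance has multiplicity $s$ and, for almost all parameters, a single Jordan block. Unlike the baker resonances, the $\lambda_s$ are all negative, and the positive axis is occupied by a continuous spectrum of infinite multiplicity. The power law tail comes from the orbits that stay near the marginal line during the entire observation. They drift along that line, which produces the kernel in Eq.~(\ref{eq:tail}).

The results have three limitations. First, the decomposition is exact on the functions of finite degree, which are dense in $L^2$, whereas for general analytic functions it is an asymptotic expansion. We do not claim that Eq.~(\ref{eq:dec}) converges as $\varepsilon\to0$. Second, the estimate (\ref{eq:ratio}) uses holomorphy in a disk of the $y$ plane, and we have not treated observables that are only real analytic. Third, the reality and ordering of the resonances rely on piecewise linearity and on the choice $a_k\propto k^{-\beta}$. Whether they persist for the nonlinear maps of Refs.~\cite{bm,chart} is left open.

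\appendix*
\section{Continuation and asymptotic behaviors}

\subsection{Proof of Lemma~\ref{lem:L}}

After a shift of $\kappa$ we may take $n_0=1$. Put $w=1/z$ and choose $\kappa_0$ with $\max(K,0)<\kappa_0<1$. For $-1<w<0$, closing the contour to the right gives
\begin{equation}\label{eq:lindelof}
\sum_{n\ge1}f(n)w^n=-\frac1{2i}\int_{\kappa_0-i\infty}^{\kappa_0+i\infty}f(\kappa)\frac{(-w)^\kappa}{\sin\pi\kappa}\,d\kappa .
\end{equation}
With $\varphi=\arg(-w)$, the kernel is $O(|w|^{\kappa_0}e^{-(\pi-|\varphi|)|{\rm Im}\,\kappa|})$. The integral is thus holomorphic for $|\varphi|<\pi$. Together with the power series, this continues $F$ to $w\notin[1,\infty)$.

For $|w|>1$ we turn the two halves of the contour into the rays $\kappa_0+re^{\pm i(\pi/2+\delta/2)}$. On them the kernel is at most
\[
{\rm const}\,|w|^{\kappa_0}\exp\Big\{-r\Big[\sin\tfrac\delta2\,\log|w|+\cos\tfrac\delta2\,(\pi-|\varphi|)\Big]\Big\}.
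\]
The integral now converges for $|\varphi|<\pi+\tan(\delta/2)\log|w|$. It is $O(|w|^{\kappa_0})$ for $|w|\ge2$ and $|\varphi|\le\pi$. This proves (i) and (iii).

If $q>1$, the integral (\ref{eq:lindelof}) converges absolutely up to $|\varphi|=\pi$. For $w$ and $w'$ near $1$ in the same closed half plane, upper or lower, the kernels differ by $O(\min\{1,|\kappa||w-w'|\})$. So $F$ is H\"older continuous in each half plane, with any exponent less than $\min(1,q-1)$. Both limits at $1$ agree with the limit along $w\uparrow1$.

For general $q$, Cauchy's estimate gives $f(\kappa+1)-f(\kappa)=O(|\kappa|^{-q-1})$ in a smaller sector. By the previous case,
\[
(1-w)F=f(1)w+\sum_{n\ge1}[f(n+1)-f(n)]w^{n+1}
\]
is H\"older continuous at $1$, where it equals $\lim f(n)=0$. This proves (ii). All these estimates are linear in $C_f$. $\square$

\subsection{Behavior of $Z_s$ when $|z|\to0$}

We use Eq.~(\ref{eq:herglotz}) with $z\in\Omega$ and $|z|<1/2$. If ${\rm Re}\,z\ge0$, the segment $[0,2|z|]$ subtends an angle of at least $\pi/4$ at $z$. Since $\varrho_s$ is decreasing, $|{\rm Im}\,Z_s(z)|\ge(\pi/4)\varrho_s(2|z|)$. If ${\rm Re}\,z\le0$, then
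\[
{\rm Re}\int_0^1\frac{d\mu_s(\lambda)}{\lambda-z}\ge\int_{|z|}^1\frac{d\mu_s(\lambda)}{4\lambda}.
\]
Both lower bounds diverge as $z\to0$, and hence $|Z_s(z)|\to\infty$.

\end{document}
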